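\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openproblem}{Open Problem}

\begin{document}
\title[Compressing a state with another]{A nearly tight bound for\\compressing a state with another}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a strongly connected synchronizing automaton with $n$ states, every state can be compressed with some other state by a word of length $O(n^{3/2}\log^2 n)$.
The exponent $3/2$ is optimal, so this solves a problem of Szyku{\l}a up to a polylogarithmic factor.
The same upper bound follows for the triple rendezvous time of every synchronizing automaton.

More generally, after any non-reset word $w$, each state of the image can be compressed with another state of the image by a word of length $O(n\sqrt{|w|+n}\,\log^2 n)$.
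Apart from the logarithms, this is optimal for all orders of $|w|$ up to $n^2$.
The proof analyzes one random word both forwards and backwards in time.
A variant of the extremal automata forces the greedy compression algorithm, which underlies the Pin--Frankl bound, to return a reset word of length $\Omega(n^{5/2})$.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{automaton} $\mathscr{A}=(Q,\Sigma,\delta)$ consists of a finite set of \emph{states} $Q$, a finite \emph{alphabet} $\Sigma$, and a total \emph{transition function} $\delta\colon Q\times\Sigma\to Q$.
We always put $n=|Q|$.
The state reached from $q$ by a word $w$ is written $q\cdot w$, and the same notation is used for subsets and for pairs of states.
The number $|Q\cdot w|$ is the \emph{rank} of $w$.
Words of rank $1$ are \emph{reset words}, and an automaton that has one is \emph{synchronizing}.
An automaton is \emph{strongly connected} if each state can be reached from each state.

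A word $w$ \emph{compresses} a subset $S$ if $|S\cdot w|<|S|$.
For states $p,q$ of a synchronizing automaton, the \emph{level} $d(p,q)$ is the least length of a word $w$ with $p\cdot w=q\cdot w$.
Levels are smaller than $n^2$, and every word $v$ satisfies
\begin{equation}\label{eq:level}
d(p\cdot v,q\cdot v)\ge d(p,q)-|v|.
\end{equation}

According to the \v{C}ern\'y conjecture \cite{Cerny}, a synchronizing automaton always has a reset word of length at most $(n-1)^2$.
The classical upper bound $(n^3-n)/6$ of Pin and Frankl \cite{Frankl,Pin83} comes from the \emph{greedy algorithm}, which keeps appending a shortest word that compresses the current image.
Szyku{\l}a \cite{Szykula18} and then Shitov \cite{Shitov} lowered the leading coefficient slightly.

A prescribed pair can have level $n(n-1)/2$.
When building a reset word, however, we may choose which pair to compress, and it is natural to ask how much this choice is worth.
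The simplest form of the question is \cite[Open Problem~4]{Szykula18}: in a strongly connected synchronizing automaton, how large can
$$\mu(q)=\min_{p\ne q}d(q,p)$$
be?
This number is called the \emph{compress-with-another threshold} of $q$.
The survey \cite{Szykula26} discusses it among the problems closely related to the \v{C}ern\'y conjecture and conjectures that it is $O(n)$.
Without the assumptions on the automaton it can be quadratic, by an example of O\.zarowski presented there.
With the assumptions, the value $4n/3$ is attained by a series of D\.zyga \cite{Dzyga}; see \cite{WangDong} for a proof.

A close relative is the \emph{$k$-set rendezvous time} $T_k$, the least length of a word that maps some $k$ distinct states to one state.
Gonze and Jungers \cite{GonzeJungers} bounded $T_3$ by about $0.1545n^2$.
Quadratic bounds for $T_4$ and $T_5$ were given by Behague and Johnson \cite{BehagueJohnson}, and the one for $T_4$ was improved by Su \cite{Su}.
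Zhang \cite{Zhang} found automata with $T_3=\lfloor 4n/3\rfloor$.
To our knowledge, all published general upper bounds on these quantities are at least quadratic.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mathscr{A}$ be strongly connected and synchronizing, let $w$ be a word of rank at least $2$, and let $r\in Q\cdot w$.
Then there is a state $y\in (Q\cdot w)\setminus\{r\}$ with
$$d(r,y)\le C\,n\sqrt{|w|+n}\,\log^2 n,$$
where $C$ is an absolute constant.
In particular, $\mu(q)\le Cn^{3/2}\log^2n$ for every state $q$.
\end{theorem}

It follows that $T_3=O(n^{3/2}\log^2 n)$ in every synchronizing automaton, and that for each fixed $k$ there is a bound on $T_k$ with an exponent smaller than $2$ (Corollary~\ref{cor:sets}).
Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}.
The only tool taken from the theory of synchronization is the linear-algebraic argument of Pin \cite{Pin78}, on which \cite{Szykula18} also relies.
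The new step is to apply it to a random word, which may be longer than $n^2$ but lowers the relevant levels only slightly.

In Section~\ref{sec:lower} we show, using binary automata, that only the logarithms in Theorem~\ref{thm:main} can be improved.
This holds for all orders of $|w|$ up to $n^2$, and also for the empty word.
Thus the largest compress-with-another threshold is $n^{3/2+o(1)}$.

Section~\ref{sec:greedy} concerns the greedy algorithm and its variants (see \cite{AnanichevGusev,Eppstein}).
On the \v{C}ern\'y automata it returns words of length $\Omega(n^2\log n)$, and \cite[Problem~2]{KKS} asks for its worst case.
We give the lower bound $\Omega(n^{5/2})$, which holds even if the pair to compress is chosen in the best possible way at every step.
We do not obtain a new general bound on the length of reset words; the last section indicates what is missing.

\section{The upper bound}\label{sec:upper}

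We begin with the lemma that goes back to \cite{Pin78}, and recall its proof.

\begin{lemma}\label{lem:pin}
In a synchronizing automaton, for every word $u$ of rank at least $2$ there is a word $v$ with $|v|<n$ such that $vu$ compresses $Q\cdot u$.
\end{lemma}
\begin{proof}
Let $S=Q\cdot u$, fix $s\in S$, and let $P=\{p\in Q\mid p\cdot u=s\}$.
For a word $v$, let $x_v\in\mathbb{R}^Q$ be the vector whose entry at $p$ counts the states of $S$ mapped to $p$ by $v$.
The spans of $\{x_v\mid |v|\le i\}$, for $i=0,1,\ldots$, form an ascending chain.
Since the letters act linearly, the chain is constant once two consecutive members agree.
Hence the vectors $x_v$ with $|v|<n$ span all the vectors $x_v$.

Consider the linear functional
$$\varphi(x)=\sum_{p\in P}x(p)-\frac{1}{|S|}\sum_{p\in Q}x(p).$$
If $vu$ does not compress $S$, then it permutes $S$, and so $\varphi(x_v)=0$.
If the lemma failed, $\varphi$ would therefore vanish on every $x_v$.
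But for a reset word $v$ its value is $|S|-1$ or $-1$.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:main}, fix $\mathscr{A}$, $w$, and $r$ as in its statement, and put
$$\rho=\min\{d(r,y)\mid y\in(Q\cdot w)\setminus\{r\}\},\qquad t=|w|+2n.$$
As $\rho<n^2$, we may assume that $n$ is large and that $t\le n^2$.
Pairs are ordered in this section.
A pair is \emph{far} if its level exceeds $\rho-n$.

Fix a state $r'$ with $r'\cdot w=r$.
For all $s,z\in Q$, strong connectivity gives words $v_1,v_2$ of length less than $n$ with $s\cdot v_1=r'$ and $r\cdot v_2=z$.
Let $w_{s,z}=v_1wv_2$.
This word is shorter than $t$, and by \eqref{eq:level},
\begin{equation}\label{eq:isolate}
s\cdot w_{s,z}=z,\qquad\text{and $(p,z)$ is far for every $p\in(Q\cdot w_{s,z})\setminus\{z\}$.}
\end{equation}

A \emph{block} is a random word generated as follows.
Choose a \emph{source} $s$ and a \emph{target} $z$ from $Q$, uniformly and independently, and start writing $w_{s,z}$ from the left.
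Before each letter, toss a coin that says ``stop'' with probability $1/t$.
If it says so, the block ends without this letter.
The block is \emph{complete} if the whole of $w_{s,z}$ is written.
For any given source and target, this has probability at least $(1-1/t)^t\ge 1/4$.

Let $B_1,B_2,\ldots$ be independent blocks, each considered together with its source, target, and tosses.
For $0\le i\le j$ we write $B(i,j)=B_{i+1}\cdots B_j$, and \emph{time $i$} means the moment after $B_i$.
We use the parameters
$$\lambda=\lceil 10\log_2 n\rceil,\quad M=4\lambda n,\quad \theta=\lambda\sqrt t,\quad \Lambda=\lceil 4n/\sqrt t\,\rceil,\quad \Delta=22\lambda n\sqrt t.$$
Note that $M<n^2$, $4\le\Lambda\le 5n/\sqrt t$, and $t\le\Delta$.

For a number $\ell>0$, a pair $e$ is \emph{$\ell$-close} if $0<d(e)\le\ell$.
An interval of times is \emph{$\ell$-clean} if $d(e\cdot B(i,j))>\ell$ for every far pair $e$ and all times $i\le j$ from this interval.

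The key lemma below says that during a clean interval a close pair cannot lose much of its level.
The idea is this.
A pair that loses much passes through many distinct pairs, so for most of the way its first state has many other close partners.
The random future cannot single out the actual partner, so many of the other ones also remain close.
Looking backwards in time, we then find a complete block whose target is one of these partners, and this contradicts \eqref{eq:isolate}.

\begin{lemma}\label{lem:key}
Fix $\ell>0$.
With probability $1-O(n^{-5})$, the following holds for all $\ell$-clean intervals $[i_0,j_0]\subseteq[0,M]$ and all pairs $e$:
if $e\cdot B(i_0,j)$ is $\ell$-close for every $j\in[i_0,j_0]$, then
$$d(e)-d(e\cdot B(i_0,j_0))<\Delta.$$
\end{lemma}
\begin{proof}
For a state $p$ and times $i\le j$, let
$$V(p,i,j)=\{z\in Q\mid (p,z)\cdot B(i,j')\text{ is $\ell$-close for every }j'\in[i,j]\}.$$
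This set can only shrink as $j$ grows.
The \emph{expiry time} of $(p,i)$ is the least $j\ge i$ with $|V(p,i,j)|<\theta$, if there is one.
A pair $(p,q)$ is \emph{lucky at time $i$} if this expiry time $j$ exists and $q\in V(p,i,j)$.
This event depends only on the blocks after time $i$, and its probability does not depend on $i$.
We call $(p,q)$ \emph{ordinary} if the probability is at most $1/2$.
For a given $p$, in every outcome fewer than $\theta$ pairs $(p,q)$ are lucky at time $i$.
Taking expectations, we obtain that
\begin{equation}\label{eq:exceptional}
\text{fewer than $2n\theta$ pairs are not ordinary.}
\end{equation}

A \emph{walk} is specified by a starting time $i_0\le M$ and a pair $e$; there are at most $n^4$ walks.
The walk follows the image of $e$ letter by letter through $B_{i_0+1}B_{i_0+2}\cdots$.
We denote its position at time $i$ by $(p_i,q_i)=e\cdot B(i_0,i)$.
A \emph{visit} of the walk is a time $i>i_0$ at which $(p_i,q_i)$ is ordinary.
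The visit is \emph{lucky} if $(p_i,q_i)$ is lucky at time $i$, and it is \emph{pending} at a time $j\ge i$ if $|V(p_i,i,j)|\ge\theta$.
We label the visits in their order: a visit $i$ gets the least positive integer that is not the label of an earlier visit pending at time $i$.
This label is determined by $B_1,\ldots,B_i$.

We need three properties of the random blocks.

\smallskip
\noindent(A) \emph{For every walk, if at least $4t\lambda\Lambda$ coins are tossed while the walk is at an ordinary pair, then at least $2\lambda\Lambda$ of the first $4t\lambda\Lambda$ such tosses say ``stop''.}

Whether a toss is made at an ordinary pair is known before the toss.
Hence, for one walk, the failure probability is at most the probability that a binomial variable with mean $4\lambda\Lambda$ is below half of its mean.
By the Chernoff bound, this is at most $\exp(-\lambda\Lambda/2)\le2^{-\lambda}$.

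\smallskip
\noindent(B) \emph{For every walk and every label at most $\Lambda$, if more than $\lambda$ visits get this label, then one of the first $\lambda$ of them is not lucky.}

Fix the walk and the label, and let $\tau_1<\tau_2<\cdots$ be the visits with this label.
They are stopping times.
Let $X_h$ be the event that $\tau_{h+1}$ exists and $\tau_1,\ldots,\tau_h$ are lucky.
At time $\tau_{h+1}$ none of $\tau_1,\ldots,\tau_h$ is pending, so it is already decided whether they are lucky.
Thus $X_h$ is determined by the blocks up to time $\tau_{h+1}$.
Given these blocks, the visit $\tau_{h+1}$ is lucky with probability at most $1/2$, because its pair is ordinary.
Therefore $\Pr(X_{h+1})\le\Pr(X_h)/2$, and the failure probability is $\Pr(X_\lambda)\le2^{-\lambda}$.

\smallskip
For the third property, fix a time $j\le M$ and a state $y$.
For $1\le i\le j$, let
$$Z_i=\{z\in Q\mid (y,\,z\cdot B(i,j))\text{ is $\ell$-close}\}.$$
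We call $i$ \emph{rich} if $|Z_i|\ge\theta$, and a \emph{hit} if $B_i$ is complete and its target belongs to $Z_i$.

\smallskip
\noindent(C) \emph{For all $j\le M$ and $y\in Q$, if there are at least $\Lambda$ rich indices, then one of the $\Lambda$ largest of them is a hit.}

Reveal the blocks in the order $B_j,B_{j-1},\ldots,B_1$.
The set $Z_i$ is known before $B_i$ is revealed.
So each rich index is a hit with conditional probability at least $\theta/(4n)$.
For fixed $j$ and $y$, the failure probability is at most $\exp(-\Lambda\theta/(4n))\le2^{-\lambda}$.

\smallskip
We have listed $O(n^5)$ failure events, each of probability at most $n^{-10}$.
Assume that none of them occurs, and consider an interval $[i_0,j_0]$ and a pair $e$ as in the statement, together with the corresponding walk.

First, we claim that at every time $j\in[i_0,j_0]$ fewer than $\Lambda$ visits are pending.
Suppose otherwise, and use (C) with this $j$ and $y=p_j$.
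Each pending visit $i$ is rich, since $V(p_i,i,j)\subseteq Z_i$.
So the $\Lambda$ largest rich indices exceed $i_0$, and there is a hit $i$ with $i_0<i\le j$.
Let $z$ be the target of $B_i$.
The pair
$$(p_i,z)\cdot B(i,j)=(y,\,z\cdot B(i,j))$$
is $\ell$-close, and in particular $p_i\ne z$.
But $B_i$ is complete and $p_i\in Q\cdot B_i$, so $(p_i,z)$ is far by \eqref{eq:isolate}.
This is impossible in an $\ell$-clean interval, which proves the claim.
Consequently, all visits up to time $j_0$ have labels at most $\Lambda$.

Next, suppose that more than $\lambda$ of these visits share a label.
Then each of the first $\lambda$ visits with this label has its expiry time at most $j_0$.
The walk is $\ell$-close at all times up to $j_0$, so all these $\lambda$ visits are lucky, contrary to (B).
Hence there are at most $\lambda\Lambda$ visits up to time $j_0$.

Every toss that is made at an ordinary pair and says ``stop'' produces a visit, and different such tosses produce different visits.
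By (A), fewer than $4t\lambda\Lambda$ tosses are made at ordinary pairs up to time $j_0$.
So fewer than $4t\lambda\Lambda$ letters are read from ordinary pairs.
Finally, one letter lowers the level by at most $1$.
Thus the total loss of level is at most the number of distinct pairs from which a letter is read.
By \eqref{eq:exceptional}, this number is less than
\[4t\lambda\Lambda+2n\theta\le 22\lambda n\sqrt t=\Delta.\qedhere\]
\end{proof}

Lemma~\ref{lem:key} needs clean intervals, but it also produces them: giving up $3\Delta$ of the level doubles their length.
Let
$$K=\lceil\log_2(M+1)\rceil,\qquad \ell_k=\rho-n-3k\Delta\quad(0\le k\le K).$$

\begin{lemma}\label{lem:clean}
Suppose that $\ell_K\ge3\Delta$ and that the conclusion of Lemma~\ref{lem:key} holds for each of $\ell_0,\ldots,\ell_K$.
Then $[0,M]$ is $\ell_K$-clean.
\end{lemma}
\begin{proof}
We show by induction on $k$ that every interval $[i,j]\subseteq[0,M]$ with $j-i<2^k$ is $\ell_k$-clean.
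For $k=0$ this is the definition of a far pair.

Suppose that the statement holds for $k<K$ and fails for $k+1$.
Then there are a far pair $e$ and times $i<j<i+2^{k+1}$ with $d(e\cdot B(i,j))\le\ell_{k+1}$.
Take the least such $j$ for these $e$ and $i$, and write $e_h=e\cdot B(i,h)$.
Blocks are shorter than $t$, so $d(e_j)>\ell_{k+1}-t>0$.
Let $i_0\ge i$ be the least time such that $e_h$ is $\ell_k$-close for all $h\in[i_0,j]$.
Since $e$ is far, we have $i_0>i$.
Hence $d(e_{i_0-1})>\ell_k$, which gives $d(e_{i_0})>\ell_k-t$.

We have $j-i_0\le2(2^k-1)$.
So $[i_0,j]$ splits into two intervals with a common endpoint, both $\ell_k$-clean by the inductive hypothesis.
Applying Lemma~\ref{lem:key} to each of them, we get
$$d(e_j)>\ell_k-t-2\Delta\ge\ell_{k+1},$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\ell_K<3\Delta$, that is,
$$\rho<n+3(K+1)\Delta=O(n\sqrt t\,\log^2n).$$
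Suppose instead that $\ell=\ell_K\ge3\Delta$.

For a fixed state $q$, whatever the earlier blocks are, the block $B_i$ is complete and has the source $q\cdot B(0,i-1)$ with probability at least $1/(4n)$.
The probability that this happens for no $i\le M$ is at most $\exp(-\lambda)$.
Hence we can fix the blocks so that every state $q$ has such an index $i\le M$, and so that the conclusion of Lemma~\ref{lem:key} holds for $\ell_0,\ldots,\ell_K$.
By Lemma~\ref{lem:clean}, the interval $[0,M]$ is $\ell$-clean.

Let $u=B(0,M)$.
Far pairs exist and $u$ compresses none of them, so $u$ has rank at least $2$.
If $q\cdot u\ne q'\cdot u$ and $i$ is the index provided for $q$, then $(q,q')\cdot B(0,i)$ is far by \eqref{eq:isolate}.
Therefore every two distinct states of $Q\cdot u$ have level greater than $\ell$.
Now Lemma~\ref{lem:pin} and \eqref{eq:level} give a pair $e$ that is compressed by $u$ and satisfies $d(e)>\ell-n>\ell-t$.

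Write $e_h=e\cdot B(0,h)$, and let $j_0<M$ be the last time with $d(e_{j_0})>0$.
The next block compresses $e_{j_0}$, so $d(e_{j_0})<t$.
Let $i_0$ be the least time such that $e_h$ is $\ell$-close for all $h\in[i_0,j_0]$.
Either $i_0=0$ or $d(e_{i_0-1})>\ell$, and in both cases $d(e_{i_0})>\ell-t$.
So the level drops by more than $\ell-2t\ge\Delta$ between the times $i_0$ and $j_0$.
This contradicts Lemma~\ref{lem:key}.
\end{proof}

The random word is needed only in the proof.
A word attaining the level of a pair can be computed in polynomial time by the usual breadth-first search on pairs \cite{Eppstein}.

\begin{corollary}\label{cor:sets}
Fix $k\ge2$ and let $n\ge k$.
\begin{enumerate}
\item In a strongly connected synchronizing automaton, every state belongs to a set of $k$ states that is mapped to one state by a word of length $O(n^{2-2^{1-k}}\log^4n)$.
\item In every synchronizing automaton, $T_k=O(n^{2-2^{2-k}}\log^4n)$, and $T_3=O(n^{3/2}\log^2n)$.
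\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $w$ maps a set $P$ to a state $r$.
If $w$ is not a reset word, we append the word compressing $\{r,y\}$ from Theorem~\ref{thm:main}.
The result maps a proper superset of $P$ to one state.
If $|w|=O(n^{2-\varepsilon}\log^4n)$ with $0<\varepsilon\le1$, then the new length is $O(n^{2-\varepsilon/2}\log^4n)$.
For~(1) we start from the empty word and do this at most $k-1$ times.
For (2), in the strongly connected case, we start from a letter compressing a pair and do it at most $k-2$ times.
A single step from a letter gives the stated bound on $T_3$.

In general, a synchronizing automaton has a unique strongly connected component closed under all letters.
It is synchronizing and reachable from every state.
If it has at least $k$ states, we apply the above to it.
Otherwise it has a reset word of length bounded in terms of $k$.
Then we take $r$ in this component and enlarge $P$ at the cost $O(n)$, by moving another state of the image to the component and applying that reset word.
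\end{proof}

\section{Tightness of the bound}\label{sec:lower}

All our examples are built on one automaton.
Let $k,m\ge2$ and $N=km$.
The \emph{track} $\mathscr{T}_{k,m}$ has the states $-N,\ldots,N$ and two letters:
$$x\cdot a=\begin{cases}x+1&\text{if }x<N,\\ 1-m&\text{if }x=N,\end{cases}
\qquad
x\cdot b=\begin{cases}x&\text{if }x<0,\\ f(x)-N&\text{if }x\ge0,\end{cases}$$
where $f(x)=x-\lfloor x/k\rfloor$.
The image of $b$ consists of negative states.
The track is strongly connected, since $0\cdot b=-N$.

From now on, let $u=ba^N$.
This word maps the track into $[0,N-1]$ and acts there as $f$.
So $u^N$ maps the track into $[0,k-1]$.
The word $ua$ adds $1$ to each of these states and fixes $k$.
Hence
\begin{equation}\label{eq:reset}
u^N(ua)^k
\end{equation}
is a reset word.
When it is read from a negative state, the letter $b$ is never applied to $N$.

We will use the function $g(x)=x-\lceil x/k\rceil$ on the non-negative integers.
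It is non-decreasing, $g(0)=0$, and $g(x)=x-1$ for $1\le x\le k$.
The next lemma says that two states running around the track approach each other slowly.

\begin{lemma}\label{lem:track}
In $\mathscr{T}_{k,m}$ we have $d(x,y)\ge(k-1)N$ in each of the following cases:
\begin{enumerate}
\item $x$ and $y$ are negative, and $k\le x-y\le N-k$;
\item $m=2k$, $0\le x<N$, and $y=-k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be a shortest word compressing $\{x,y\}$, and consider the infinite word $a^Nvaaa\cdots$.
In this proof, time is the number of letters $a$ read so far.
We put two tokens on $x$ and $y$ just before $v$.
A token \emph{arrives} when a letter $a$ takes it to the state $0$.
The token from $x$ first arrives at the time $s_0=N-x$; for $x\ge0$ we regard it as having arrived at this time, within the prefix $a^N$.
The token from $y$ first arrives at the time $s_1=N-y$.

For $s\ge0$, let $\sigma(s)$ be the number of consecutive letters $a$ that follow the $s$-th letter $a$, or $N$ if this number exceeds $N$.
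For $s=0$ we count from the beginning, so $\sigma(0)=N$.
Put
$$F(s)=s+N+\lfloor\sigma(s)/k\rfloor.$$
A token arriving at the time $s$ arrives next at the time $F(s)$.
Indeed, either $b$ takes it from $\sigma(s)$ to $f(\sigma(s))-N$, or it goes around the cycle of $a$, which has length $N+m$.
For $s'\ge s$ we have $\sigma(s')\ge\sigma(s)-(s'-s)$, and therefore
\begin{equation}\label{eq:gap}
F(s')-F(s)\ge g(s'-s).
\end{equation}

Define $s_{j+2}=F(s_j)$.
The even terms are the arrivals of the first token, and the odd terms are those of the second.
In both cases of the lemma, $s_1-s_0\ge k$ and $s_2-s_1\ge k$.
For the second inequality, in Case~(1) we use $s_2\ge s_0+N$, and in Case~(2) we use $s_2\ge F(0)=N+2k$.
Now \eqref{eq:gap} gives, by induction,
$$s_{j+1}-s_j\ge\max\{0,\,k-\lfloor j/2\rfloor\}.$$
Thus the sequence is non-decreasing and $s_0<s_1<\cdots<s_{2k}$.
The tokens cannot arrive together before the time $s_{2k+1}\ge s_1+kN\ge(k+1)N$.

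On the other hand, only negative states have two preimages under a letter.
So $x\cdot v=y\cdot v$ is negative, and the tokens arrive together by the time $N+|v|+N$.
Hence $|v|\ge(k-1)N$.
\end{proof}

The track alone shows that the dependence on $|w|$ in Theorem~\ref{thm:main} is right.
In the next statement $n=2km+1$, so $k^2$ ranges from $\Theta(n)$ to $\Theta(n^2)$.

\begin{proposition}\label{prop:allt}
Let $m$ be even and $16\le m\le k$.
In $\mathscr{T}_{k,m}$ there are a word $w$ of length $\Theta(k^2)$ and rank at least $2$, and a state $r\in Q\cdot w$, such that every $y\in(Q\cdot w)\setminus\{r\}$ satisfies
$$d(r,y)\ge(k-1)N=\Omega\big(n\sqrt{|w|+n}\big).$$
\end{proposition}
\begin{proof}
Let $j=\lceil4k/m\rceil$, so $j\le k/2$, and let
$$w=u^{j+1}\,a^{N+m-1}\,u\,u^{j-1}b.$$
Its length is $\Theta(jN)=\Theta(k^2)$.
The function $f$ is non-decreasing, and it subtracts at least $m/2$ from every $x\ge N/2$.
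Hence $f^j(N-1)\le N-2k$.
So the image of $u^{j+1}$ lies in $[0,N-2k]$, and it contains $0$ and $1$.
The word $a^{N+m-1}$ subtracts $1$ from each of these states.
After the next $u$, the image consists of $N-1$ and a non-empty subset of $[0,N-1-2k]$.

The remaining word $u^{j-1}b$ acts on these states as $x\mapsto f^j(x)-N$.
Let $r=f^j(N-1)-N$.
We have $f(x')-f(x)\ge g(x'-x)$ for $x'\ge x$, and $g$ subtracts at most $2$ from numbers up to $2k$.
Therefore the image $y$ of each state other than $N-1$ satisfies
$$k\le 2k-2j\le r-y\le N-2k,$$
and Lemma~\ref{lem:track}(1) applies.
\end{proof}

For the empty word we need a state that cannot enter the track before room has been made for it.
Let $m=2k$, so $N=2k^2$.
We add to the track a \emph{timer} $c_0,\ldots,c_{N-1}$, on which $a$ acts by
$$c_0\to c_1\to\cdots\to c_{N-1}\to-k.$$
The states $N,c_0,\ldots,c_{N-1}$ are called \emph{exits}.
In the two constructions below, $b$ maps all exits outside the track; in particular, $N\cdot b$ is redefined.
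All other transitions of the track are kept.

\begin{lemma}\label{lem:timer}
In such an automaton, let $x$ be a negative state, and let $v$ compress $\{c_0,x\}$ while no proper prefix of $v$ does.
Suppose that no occurrence of $b$ before the last letter of $v$ is applied to a pair containing an exit.
Then $|v|\ge kN$.
\end{lemma}
\begin{proof}
The letter $b$ does not compress an exit with a state from $[-N,N-1]$.
So it is never applied to such a pair, even as the last letter.
It follows that $v=a^Nv'$, and that the pair after $a^N$ is $\{-k,x+N\}$.
For the same reason, $v'$ never applies $b$ to the state $N$.
Thus it acts on this pair as in $\mathscr{T}_{k,2k}$, and Lemma~\ref{lem:track}(2) gives $|v'|\ge(k-1)N$.
\end{proof}

\begin{proposition}\label{prop:empty}
For $k\ge2$ and $n\ge6k^2+2$, there is a binary strongly connected synchronizing $n$-state automaton in which at least $n-6k^2-1$ states $q$ have $\mu(q)>2k^3$.
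\end{proposition}
\begin{proof}
Let $h=n-6k^2-1$.
To the track with the timer we add a set $P=\{p_1,\ldots,p_h\}$ of states fixed by $a$.
The letter $b$ maps all exits to $p_1$ and acts on $P$ by
$$p_1\to p_2\to\cdots\to p_h\to c_0.$$
The automaton is strongly connected.
The word $b(a^Nb)^{h+1}$ maps all states to negative ones, and followed by \eqref{eq:reset} it is a reset word.

Take a shortest word compressing a state of $P$ with another state.
Consider its longest proper prefix after which the pair meets $P$.
The letter $a$ fixes $P$ and maps no other state to $P$, and each of $p_2,\ldots,p_h,c_0$ has a single preimage under $b$.
So the next letter does not compress the pair, and the resulting pair must be disjoint from $P$.
Hence this letter is $b$, and it yields $\{c_0,x\}$ with a negative $x$.
Since the pair does not meet $P$ again before the end, Lemma~\ref{lem:timer} applies to the rest of the word.
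\end{proof}

Taking the largest admissible $k$ and using Theorem~\ref{thm:main}, we obtain:

\begin{corollary}\label{cor:tight}
The largest compress-with-another threshold in strongly connected synchronizing $n$-state automata is $\Omega(n^{3/2})$ and $O(n^{3/2}\log^2n)$.
\end{corollary}

\section{The greedy algorithm}\label{sec:greedy}

We call a word \emph{pairwise greedy} if it has the form $w_1\cdots w_s$, where each $w_i$ is a shortest word compressing some pair of distinct states from $Q\cdot w_1\cdots w_{i-1}$.
The pairs may be chosen arbitrarily.
The greedy algorithm is the special case in which a pair of the least level is always taken.

Proposition~\ref{prop:empty} makes one step long, but a long step might also bring many other states to the track.
We prevent this by releasing new states only at a factor $bb$, which is useless for a pair that is already on the track.

\begin{theorem}\label{thm:greedy}
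For $k\ge2$, there is a binary strongly connected synchronizing automaton with $n=10k^2+1$ states in which every pairwise greedy reset word has length at least $k^5/3=\Omega(n^{5/2})$.
\end{theorem}
\begin{proof}
To the track with the timer we add $N=2k^2$ \emph{cells} $\{p_i,p_i'\}$, for $1\le i\le N$.
The letter $a$ maps both $p_i$ and $p_i'$ to $p_i$.
The letter $b$ maps $p_i$ to $p_i'$, maps all exits other than $c_0$ to $c_0$, and has the cycle
$$c_0\to p_1'\to p_2'\to\cdots\to p_N'\to c_0.$$
Let $D$ be the set of states of this cycle, and let $H$ consist of $c_0$ and the states of all cells.
Then $Q\cdot b$ is the union of $D$ and the negative states, whereas $Q\cdot a$ is disjoint from $D$.
The automaton is strongly connected.
The word $b(a^Nbb)^{N+1}$ maps all states to negative ones, and followed by \eqref{eq:reset} it is a reset word.

\smallskip
\noindent\emph{Claim 1. For every pair and every negative $x$, some word shorter than $8N$ either compresses the pair or maps it to $\{c_0,x\}$.}

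The first state of the pair can be taken to $c_0$ by a word of length at most $2N+1$ ending with $b$.
Unless the pair is compressed, the other state is now negative or equal to some $p_i'$.
In the latter case, $a^Nb^{N-i+2}$ gives $\{-k,c_0\}$.
So we reach $\{c_0,y\}$ with $y<0$ in at most $4N+2$ letters.
Next, $ba^{-y}ba^{N+x}$ maps $y$ to $x$, and $c_0$ into the first cell.
At most $N+1$ further letters $b$ give $\{c_0,x\}$.
The total length is at most $7N+4<8N$.

\smallskip
We call a pair \emph{consistent} if it is contained in $Q\cdot a$ or in $Q\cdot b$.

\smallskip
\noindent\emph{Claim 2. Let $v$ be a shortest word compressing a consistent pair. Suppose that the pair meets $H$ after some proper prefix of $v$, and let $v_0$ be the longest such prefix. Then $v_0$ is followed by $a$, $|v_0|<8N$, and $|v|\ge kN$.}

No letter compresses a consistent pair that meets $H$.
Indeed, among the pairs meeting $H$, the letter $a$ compresses only the cells, which are not consistent.
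The letter $b$ is injective on $Q\cdot b$.
A pair in $Q\cdot a$ that meets $H$ contains some $p_i$, and $b$ compresses $p_i$ only with a state from $D$.

Thus the letter after $v_0$ yields a pair disjoint from $H$.
The only transition leaving $H$ is that of $a$ from $c_0$.
So this letter is $a$, and by consistency the pair after $v_0$ is $\{c_0,x\}$ with a negative $x$.
As $b$ maps all exits into $H$, Lemma~\ref{lem:timer} gives $|v|\ge kN$.
Claim~1 and the minimality of $v$ give $|v_0|<8N$.

\smallskip
Now let $w_1\cdots w_s$ be a pairwise greedy reset word.
After its first letter, the image of $Q$ meets all $N$ cells.
The rest is a concatenation of shortest words compressing consistent pairs, which we call \emph{steps}.
An occurrence of $b$ directly preceded by $b$ in the whole word is a \emph{shift}.
Only shifts can change the number of cells met by the image.

Before a shift, the pair of the current step lies in $Q\cdot b$.
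It must meet $H$, since otherwise $b$ would fix both of its states and could be deleted from the step.
So a step containing a shift satisfies the assumption of Claim~2, and all its shifts lie in $v_0$.

Let $\Phi$ be the number of cells met by the image, increased by $1$ if the image meets the timer.
A shift preserves $\Phi$, because it permutes $D$, and other occurrences of $b$ do not decrease $\Phi$.
The letter $a$ decreases $\Phi$ only when it empties the timer, and then by $1$.
Two such events are more than $N$ letters apart, so at most $8$ of them occur in $v_0$.
Hence a step containing a shift lowers the number of cells met by at most $9$.

At the end, at most one cell is met.
So at least $(N-1)/9$ steps contain a shift, and the total length is at least $kN(N-1)/9\ge k^5/3$.
\end{proof}

\section{Further remarks and open problems}

The automata from Theorem~\ref{thm:greedy} are not counterexamples to the \v{C}ern\'y conjecture: the reset word given in the proof is shorter than $(n-1)^2$.
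They show that no rule for choosing pairs can make the greedy method quadratic.
Three questions remain.

\medskip
\noindent\textbf{$\bullet$ The logarithms}:
One factor $\log n$ in Theorem~\ref{thm:main} comes from the union bounds in Lemma~\ref{lem:key}, and the other from the induction in Lemma~\ref{lem:clean}.
Neither is visible in our examples.
\begin{openproblem}
Is the largest compress-with-another threshold $\Theta(n^{3/2})$?
\end{openproblem}

\medskip
\noindent\textbf{$\bullet$ Rendezvous times}:
In all our examples, three states are mapped to one by a word of linear length.
So they say nothing about the tightness of Corollary~\ref{cor:sets}(2), and a linear bound on $T_3$ is still conjectured \cite{BehagueJohnson,Szykula26}.
\begin{openproblem}
Can the exponent $3/2$ in the bound on $T_3$ be lowered?
\end{openproblem}

\medskip
\noindent\textbf{$\bullet$ Compressing a given subset}:
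The partner in Theorem~\ref{thm:main} is taken from the whole image of $w$, and the bound is useful only while $|w|$ is well below $n^2$.
An application to reset words needs two states from a prescribed subset $S$, such as the image of a very long word.
Proposition~\ref{prop:empty} shows that this may cost $\Omega(n^{3/2})$ even when $|S|\ge n/2$.
Evenly spaced states of the \v{C}ern\'y automaton show that it may cost $\Omega(n^2/|S|)$.
\begin{openproblem}
In a strongly connected synchronizing automaton, is every subset $S$ with $|S|\ge2$ compressed by a word of length $(n^{3/2}+n^2/|S|)\,n^{o(1)}$?
\end{openproblem}
A positive answer would give reset words of length $n^{5/2+o(1)}$.
By Theorem~\ref{thm:greedy}, this is the most that the greedy algorithm could achieve.

\begin{thebibliography}{99}

\bibitem{AnanichevGusev}
D.~S. Ananichev and V.~V. Gusev.
Approximation of reset thresholds with greedy algorithms.
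\emph{Fundamenta Informaticae}, 145(3):221--227, 2016.

\bibitem{BehagueJohnson}
N.~C. Behague and J.~R. Johnson.
Synchronizing times for $k$-sets in automata.
\emph{Electronic Journal of Combinatorics}, 29(3):P3.41, 2022.

\bibitem{Cerny}
J.~\v{C}ern\'y.
Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi automatmi.
\emph{Matematicko-fyzik\'alny \v{c}asopis}, 14(3):208--216, 1964.

\bibitem{Dzyga}
M.~D\.zyga.
Synchronizing automata with extremal properties.
Master's thesis, University of Wroc{\l}aw, 2018.

\bibitem{Eppstein}
D.~Eppstein.
Reset sequences for monotonic automata.
\emph{SIAM Journal on Computing}, 19(3):500--510, 1990.

\bibitem{Frankl}
P.~Frankl.
An extremal problem for two families of sets.
\emph{European Journal of Combinatorics}, 3:125--127, 1982.

\bibitem{GonzeJungers}
F.~Gonze and R.~M. Jungers.
On the synchronizing probability function and the triple rendezvous time for synchronizing automata.
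\emph{SIAM Journal on Discrete Mathematics}, 30:995--1014, 2016.

\bibitem{KKS}
A.~Kisielewicz, J.~Kowalski, and M.~Szyku{\l}a.
Experiments with synchronizing automata.
In \emph{CIAA 2016}. arXiv:1607.04025.

\bibitem{Pin78}
J.-E. Pin.
Utilisation de l'alg\`ebre lin\'eaire en th\'eorie des automates.
In \emph{Actes du 1er Colloque AFCET-SMF de Math\'ematiques Appliqu\'ees}, pages 85--92, 1978.

\bibitem{Pin83}
J.-E. Pin.
On two combinatorial problems arising from automata theory.
\emph{Annals of Discrete Mathematics}, 17:535--548, 1983.

\bibitem{Shitov}
Y.~Shitov.
An improvement to a recent upper bound for synchronizing words of finite automata.
\emph{Journal of Automata, Languages and Combinatorics}, 24(2--4):367--373, 2019.

\bibitem{Su}
X.~Su.
A rank-cut bound for the four-state rendezvous time.
arXiv:2612.02493, 2026.

\bibitem{Szykula18}
M.~Szyku{\l}a.
Improving the upper bound on the length of the shortest reset words.
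In \emph{STACS 2018}, LIPIcs 96, article 56. arXiv:1702.05455.

\bibitem{Szykula26}
M.~Szyku{\l}a.
Synchronizing automata: open problems.
\emph{EPTCS}, 451:33--47, 2026. arXiv:2608.24245.

\bibitem{WangDong}
Q.~Wang and D.~Dong.
An exact compress-with-another threshold in a binary automaton family.
arXiv:2610.07044, 2026.

\bibitem{Zhang}
E.~Zhang.
The triple rendezvous time of a synchronizing automaton can be $\lfloor 4n/3\rfloor$.
arXiv:2609.19173, 2026.

\end{thebibliography}
\end{document}
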